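# Sharp Diophantine conditions for the strong Borel–Cantelli property of rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaika and Constantine gave a sufficient condition on an irrational rotation for the number of visits to every Khinchin sequence of shrinking balls to be almost surely asymptotic to its mean. We replace it by a necessary and sufficient condition, and we also decide the question for each individual rotation and Khinchin sequence. For interval exchanges we remove their non-divergence hypothesis and weaken the other two. Finally, under explicit full-measure conditions, we prove the asymptotic with a square-root error term for rotations, interval exchanges and toral translations of every dimension.

## 1. Introduction

Let $T$ be an irrational rotation $x\mapsto x+\alpha$ of $[0,1)$, or more generally a minimal interval exchange transformation (IET). A *Khinchin sequence* is a positive sequence $(r_n)$ with $nr_n$ non-increasing and $\sum r_n=\infty$. Fix any centre, and let $B_n$ be the ball of radius $r_n$ about it in the circle metric. Put
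$$R_N(x)=\sum_{n=1}^N 1_{B_n}(T^nx),\qquad \Phi(N)=\sum_{n=1}^N2r_n .$$
We call $(r_n)$ *strong Borel–Cantelli* (sBC) for $T$ if $R_N(x)/\Phi(N)\to1$ for almost every $x$. Throughout, $\log$ has base 2 and $y^+=\max(y,0)$.

### Previous results

Chaika and Constantine [CC, Theorem 1.1] proved that every Khinchin sequence is sBC for the rotation by $\alpha=[a_1,a_2,\dots]$ if

1. $a_k<k^{4/3}$ for all large $k$;
2. $\lim_{C\to\infty}\limsup_{K}K^{-1}\sum_{k\le K,\ a_k\ge C}\log a_k=0$;
3. $\sum_{k:\,a_k>\sqrt k}k^{-2/3}\log k<\infty$.

They proved the same for IETs under three analogous hypotheses [CC, Theorem 2.3]. To my knowledge these are the best counting results that treat all Khinchin sequences for a fixed map; see also the survey [DF]. Schmidt's theorem [Sc] gives an error term for almost every translation, but its exceptional set of translations depends on the radii.

The weaker property $R_N\to\infty$ is well understood. After Kurzweil [Ku], exact criteria for a given rotation and given radii were found by D. H. Kim [Ki] and by Fuchs and Kim [FK]. Simmons [Si] characterized the rotations that have this property for every Khinchin sequence. T. Kim and Neckrasov [KN] recently found an exact criterion in all dimensions for dyadically regular radii. These results do not give the asymptotics of $R_N$.

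### New results

Let $q_k$ be the denominators of the convergents of $\alpha$. Write
$$\ell_k=\log q_k,\qquad t_k=\log(q_{k+1}/q_k),$$
$$\nu_j(m)=2^{-j}\,\#\{k:\ 2^j\le \ell_k<2^{j+1},\ t_k\ge j+m\}.$$

**Theorem 1.** *Every Khinchin sequence is sBC for the rotation by $\alpha$ if and only if both of the following hold:*
$$\sum_{k<K}(t_k-\log \ell_K)^+=o(\ell_K)\quad\text{as }K\to\infty; \tag{A}$$
$$\sum_{m\ge1}\nu_{j_m}(m)<\infty\quad\text{for all integer sequences }1\le j_1<j_2<\cdots. \tag{B}$$

Neither condition implies the other. Both hold if $a_k=O(k\log^c k)$ for some $c$. This includes $\alpha=e-2$, which violates hypotheses 2 and 3 above. For $a_k=\lceil k^\beta\rceil$ they hold exactly when $\beta\le1$. These examples are checked in Section 5.

Theorem 1 follows from a criterion for individual sequences. Let $I_k=\{i\in\mathbb Z:q_k\le2^i<q_{k+1}\}$. For $i\in I_k$ put
$$\rho_i=r_{2^i},\qquad v_i=2^i\rho_i,\qquad V_i=\sum_{j=0}^iv_j,\qquad H_i=\min\Big(\frac{2^i}{q_k},\ \rho_iq_{k+1}\Big).$$
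When $H_i\geq 1$, it measures the size of the clusters in which visits occur near time $2^i$. Call $i$ *$\varepsilon$-big* if $H_i>\varepsilon V_i$.

**Theorem 2.** *A Khinchin sequence is sBC for an irrational rotation if and only if, for every $\varepsilon\in(0,1)$,*
$$\sum_{i\le u,\ i\ \varepsilon\text{-big}}v_i=o(V_u)\quad\text{as }u\to\infty \tag{W}$$
*and*
$$\sum_{i\ \varepsilon\text{-big}}\frac{v_i}{H_i}<\infty. \tag{J}$$

Now let $T$ be a minimal IET and $P$ its partition into exchanged intervals. Let $P_n=\bigvee_{0\le j<n}T^{-j}P$, and let $e(n)$ be the least length of an atom of $P_n$. A *scale sequence* is a sequence of integers $1=q_0\le q_1\le\cdots$ such that, for some $\xi\in(0,1]$ and all $k$,
$$q_{k+2}\ge2q_k,\qquad e(q_k-1)\ge\xi/q_k .$$
We use the notation above for any scale sequence. The denominators of a rotation form one, because $\|q_{k-1}\alpha\|>1/(2q_k)$. So does the sequence $n_k(\xi)$ of [CC].

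**Theorem 3.** *Let $T$ be a minimal IET with a scale sequence.*

*(a) If $\sum_{k\ge2}(t_k-\log\ell_k)^+/\ell_k<\infty$, then every Khinchin sequence is sBC.*

*(b) If $\sum_{k<K}\sqrt{q_{k+1}/q_k}=O(\log q_K)$, then for every Khinchin sequence, every $\eta>0$ and almost every $x$,*
$$R_N(x)=\Phi(N)+O\big(\Phi(N)^{1/2}(\log\Phi(N))^{3/2+\eta}\big). \tag{1}$$

*(c) Almost every rotation has a scale sequence as in (b). So does almost every IET with any given irreducible permutation.*

For the sequence $n_k(\xi)$ one has $\ell_k\ge k$ and $t_k=\log a_{k+1}$. Hence hypotheses 1 and 3 alone, for a single $\xi$, imply the hypothesis of (a).

Finally, let $\Theta$ be a real $d\times b$ matrix. Write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance to the integer lattice. Put
$$h_i=\#\{n\in\mathbb Z^b:\ |n|\le2^i,\ \|\Theta n\|\le2^{-ib/d}\}.$$

**Theorem 4.** *Almost every $\Theta$ satisfies $\sum_{i=0}^u h_i=O(u)$. Fix any $\Theta$ with this property. Let $r_N>0$ with $N^br_N^d$ non-increasing, and for $x\in\mathbb T^d$ put*
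$$R_N(x)=\#\{n\in\{1,\dots,N\}^b:\|x+\Theta n\|<r_{|n|}\},\qquad \Phi(N)=\sum_{n\in\{1,\dots,N\}^b}(2r_{|n|})^d .$$
*If $\Phi(N)\to\infty$, then (1) holds for every $\eta>0$ and almost every $x$.*

The case $b=1$ is that of a translation of $\mathbb T^d$. The hypotheses of Theorems 3 and 4 are only claimed to be sufficient.

**Conventions.** Lebesgue measure of a set is written $|\cdot|$. Constants in $\ll$ may depend on the map, the scale sequence and the radii. They do not depend on $\varepsilon$. In Sections 2 and 3, $T$ is any minimal IET with a scale sequence.

## 2. Equidistribution between scales

Write $Uf=f\circ T$ and $S_Nf=\sum_{0\le n<N}U^nf$. The atoms of $P_n$ are intervals on which $T^n$ is a translation. The first lemma goes back to Boshernitzan [Bo].

**Lemma 5.** *We have $e(n)\ll1/n$. For every interval $J$ and all $N,k$,*
$$\|S_N1_J\|_\infty\ll(N+q_k)(|J|+1/q_k).$$

*Proof.* Let $s\ge1$, and let $I$ be the atom of $P_s$ containing $x$. By minimality $T^sx\ne x$. The set $I\setminus T^{-s}I$ is $P_{2s}$-measurable and has measure $\min(|I|,|T^sx-x|)>0$. Hence $|T^sx-x|\ge e(2s)$.

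The pigeonhole principle now gives $e(n)\ll 1/n$. Also, any $\lceil q_k/2\rceil$ consecutive orbit points are $\xi/q_k$-separated. Splitting an orbit into pieces of this length gives the second claim. ∎

The next lemma is a form of the quantitative Boshernitzan criterion of [CC, Theorem 1.3]. We give a short independent proof.

**Lemma 6.** *There is $\theta\in(0,1)$ such that, for every interval $J$, all $N$ and all $k\le l$,*
$$\|S_N(1_J-|J|)\|_\infty\ll\theta^{l-k}(N+q_l)(|J|+1/q_k).$$

*Proof. Step 1: a Poincaré inequality.* Consider the Rauzy graph whose vertices are the atoms of $P_n$. Each atom $I$ of $P_{n+1}$ is an edge, joining the vertex containing $I$ to the vertex containing $TI$. The graph is connected by minimality.

Let $f$ be $P_n$-measurable with mean zero. Summing differences along a simple path from its minimum to its maximum gives
$$\|f\|_\infty\le \|Uf-f\|_1/e(n+1). \tag{2}$$

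*Step 2: contraction.* Suppose that $J$ is $P_{q_k}$-measurable. Put $p_s=q_{k+4s}$, so that $p_s\ge4p_{s-1}$. For $s\geq1$ put $M_s=2\lfloor p_s/4\rfloor\in[p_s/4,p_s/2]$. Define
$$f_0=1_J-|J|,\qquad f_s=M_s^{-1}S_{M_s}f_{s-1}.$$
By induction, $f_s$ is $P_n$-measurable with $n+1=p_{s-1}+M_s\le p_s-1$. Thus (2) gives
$$\|f_s\|_\infty\le(4/\xi)\,\|U^{M_s}f_{s-1}-f_{s-1}\|_1. \tag{3}$$
The function $f_s$ is an average of iterates of $\frac12(f_{s-1}+U^{M_s/2}f_{s-1})$. The parallelogram law and the triangle inequality therefore give
$$\|f_{s-1}\|_2^2-\|f_s\|_2^2\ \ge\ \tfrac14\|U^{M_s/2}f_{s-1}-f_{s-1}\|_2^2\ \ge\ \tfrac1{16}\|U^{M_s}f_{s-1}-f_{s-1}\|_2^2 .$$
By (3), the right side is at least $\xi^2\|f_s\|_2^2/256$. Hence $\|f_s\|_2\le\kappa\|f_{s-1}\|_2$, where $\kappa=(1+\xi^2/256)^{-1/2}\in(\frac12,1)$.

Inequality (3) also gives $\|f_1\|_\infty\ll|J|$ and $\|f_s\|_\infty\ll\|f_{s-1}\|_2$. Consequently
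$$\|f_s\|_\infty\ll\kappa^s|J|\qquad(s\ge1). \tag{4}$$

The identity $S_Nf-U^aS_Nf=S_af-U^NS_af$ yields
$$\|S_N(f_{s-1}-f_s)\|_\infty\le2\max_{a<M_s}\|S_af_{s-1}\|_\infty\ll\kappa^sp_s(|J|+1/q_k).$$
Here we used Lemma 5 for $s=1$ and (4) for $s\ge2$. Since $\kappa^sp_s$ at least doubles at each step, summation gives
$$\|S_Nf_0\|_\infty\ll\kappa^s(N+p_s)(|J|+1/q_k).$$
For $s=0$ this holds by Lemma 5. Taking $s=\lfloor(l-k)/4\rfloor$ proves the lemma for such $J$, with $\kappa^{1/4}$ in place of $\theta$.

*Step 3: general intervals.* Apply (4) to a smallest atom $J_0$ of $P_{q_k}$. For some $s_0$ independent of $k$, the function $f_{s_0}+|J_0|$ is everywhere positive. It is a convex combination of functions $U^n1_{J_0}$ with $n+q_k\le p_{s_0}$. So each atom of $P_{q_{k+4s_0}}$ lies in some $T^{-n}J_0$ and has length $\ll1/q_k$.

Now let $J$ be arbitrary. By Lemma 5 we may assume that $l-k$ is large. Put $h=\lfloor(k+l)/2\rfloor$. By the previous paragraph, the atoms of $P_{q_h}$ have length
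$$\ll1/q_{h-4s_0}\ll2^{-(l-k)/4}/q_k.$$
Choose $P_{q_h}$-measurable intervals $J^-\subset J\subset J^+$ that differ by at most two atoms, and apply Step 2 to them with the pair $(h,l)$. This proves the lemma with $\theta=\max(\kappa^{1/8},2^{-1/4})$. ∎

## 3. Moment estimates

Put
$$g_i=\sum_{2^i\le n<2^{i+1}}1_{B_n}\circ T^n,\qquad w_i=\int g_i .$$
The sequence $v_i$ is non-increasing, $w_i\le2v_i$, and $w_i\ge v_{i+1}$ for large $i$. Thus $\sum_{i\le u}w_i\asymp V_u\to\infty$. Since $R_N$ is monotone in $N$ and the $w_i$ are bounded, sBC is equivalent to
$$\sum_{i\le u}(g_i-w_i)=o(V_u)\quad\text{a.e.} \tag{5}$$

We use two elementary facts repeatedly.

**(P)** If $c_i\ge0$ and $\sum_{i\le u}c_i$ is $O(u)$, respectively $o(u)$, then $\sum_{i\le u}c_iv_i$ is $O(V_u)$, respectively $o(V_u)$. This is partial summation.

**(G)** On any subset of $I_k$, each of the sums $\sum H_i$ and $\sum v_i/H_i$ is $\ll$ its largest term. Indeed, $\rho_{i+1}\le\rho_i/2$, so an interval $[h,2h)$ contains $H_i$ for at most two $i\in I_k$. The same is true of the numbers
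$$v_i/H_i=\max(\rho_iq_k,\ 2^i/q_{k+1})\ll1 .$$

**Lemma 7.**

*(a) $\|g_i\|_\infty\ll1+H_i$.*

*(b) If $i\in I_k$, $j\in I_l$, $k<l$ and $H_i\ge1$, then $\int g_ig_j\ll v_iv_j$.*

*(c) For every finite set $E$ of indices, $\operatorname{Var}\big(\sum_{i\in E}g_i\big)\ll\sum_{i\in E}v_i(1+H_i)$.*

*Proof.* Let $i\in I_k$. Apply Lemma 5 to $B_{2^i}$, which consists of at most two intervals. The scale $q_k$ gives $g_i\ll2^i/q_k$, and the scale $q_{k+1}$ gives $g_i\ll1+\rho_iq_{k+1}$. This proves (a).

The map $T^{-n}$ is a translation on every open interval that avoids the points $T^s\beta$, where $1\le s\le n$ and $\beta$ is a left endpoint of an atom of $P$. For $2^i\le n<2^{i+1}$, Lemma 5 shows that $O(1+\rho_iq_{k+1})$ of these points lie in $B_n$. Hence $g_i$ is a sum of indicators of $O(2^i+v_iq_{k+1})$ intervals, of total length $w_i$.

Because the balls are nested, the set of $n\in[2^j,2^{j+1})$ with $y\in B_n$ is an interval of integers. So for every bounded measurable $F$,
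$$\Big|\int Fg_j\Big|=\Big|\int_{B_{2^j}}\ \sum_{\substack{2^j\le n<2^{j+1}\\ y\in B_n}}F(T^{-n}y)\,dy\Big|\le2\rho_j\max_{N\le2^j}\|S_NF\|_\infty .$$
Take $F=g_i-w_i$, and apply Lemma 6 with the pair $(k+1,l)$ to each interval. This gives
$$|\operatorname{Cov}(g_i,g_j)|\ll\theta^{l-k}\,v_j\,(v_i+2^i/q_{k+1})\qquad(j\in I_l,\ l>k). \tag{6}$$
A similar estimate for rotations appears in [FK]. If $H_i\ge1$, then $2^i/q_{k+1}\le v_i$, and (b) follows.

Taking instead $F=g_i$ and using Lemma 5 at the scale $q_{k+1}$ gives
$$\int g_ig_j\ll v_i\rho_jq_{k+1}+2^{i-j}v_j\qquad(i,j\in I_k). \tag{7}$$

For (c), let $X_k$, $y_k$ and $z_k$ be the sums over $E\cap I_k$ of $g_i$, $v_i$ and $v_i(1+H_i)$ respectively. Split $X_k=X_k'+X_k''$ according to whether $H_i\ge1$ or $H_i<1$.

Order the terms of $X_k'$ by the size of $H_i$. By (a) and (G), the sum of the terms up to and including $g_j$ is $\ll H_j$. Hence $\int (X_k')^2\ll z_k$.

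For the terms of $X_k''$ we have $\rho_jq_{k+1}=H_j<1$. Summing (7) over $i\le j$ and using (G) gives $\int(X_k'')^2\ll y_k$. Thus $\int X_k^2\ll z_k$.

By (6), $|\operatorname{Cov}(X_k,X_l)|\ll\theta^{l-k}y_l(y_k+1)$ for $k<l$. These covariances sum to $\ll\sum_k(y_k^2+y_k)$. Finally, Cauchy–Schwarz and (G) give
$$y_k^2\le z_k\sum_{i\in I_k}v_i/H_i\ll z_k .$$
This proves (c). ∎

## 4. Proof of Theorem 2

The following proposition holds for every minimal IET with a scale sequence.

**Proposition 8.** *Suppose that for every $\varepsilon\in(0,1)$,*
$$\sum_{i\le u,\ i\ \varepsilon\text{-big}}(g_i+w_i)=o(V_u)\quad\text{a.e.}$$
*Then $(r_n)$ is sBC.*

*Proof.* Fix $\varepsilon$. Consider an index $i$ that is not $\varepsilon$-big, with $2^m\le V_i<2^{m+1}$. Call it *small* if $H_i\le2^m/m^2$, and *medium* otherwise. We may discard finitely many indices, so we assume that $m$ is large.

*Small indices.* Let $D_u=\sum_{i\le u,\ i\text{ small}}(g_i-w_i)$. Lemma 7(c) gives
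$$\int D_u^2\ll\sum_{m\le\log V_u}\frac{4^m}{m^2}\ll\frac{V_u^2}{\log^2V_u}.$$
Fix $\lambda>1$, and let $u_n$ be the first index with $V_{u_n}\ge\lambda^n$. Then $V_{u_n}\sim\lambda^n$ and $\sum_n\int(D_{u_n}/V_{u_n})^2<\infty$. Hence $D_{u_n}=o(V_{u_n})$ almost everywhere.

Since $g_i\ge0$, for $u_n\le u\le u_{n+1}$ we have
$$|D_u|\le\max(|D_{u_n}|,|D_{u_{n+1}}|)+2(V_{u_{n+1}}-V_{u_n}).$$
Letting $\lambda\downarrow1$ along a sequence gives $D_u=o(V_u)$ almost everywhere.

*The mean over medium indices.* Let $E_m$ be the set of medium indices with $2^m\le V_i<2^{m+1}$. On $E_m$ we have $2^m/m^2<H_i<2^{m+1}$. So, as in (G), each set $E_m\cap I_k$ has $O(\log m)$ elements.

If $i$ is its first element, then $2^i/q_k\ge H_i>2^{m/2}$. Therefore $I_k$ contains at least $m/2$ indices $j\le i$. Each of them satisfies $v_j\ge v_i$ and $V_j<2^{m+1}$. Summing over $k$, we get
$$\sum_{i\in E_m}v_i\ll\frac{\log m}{m}\sum_{j:\,V_j<2^{m+1}}v_j\ll\frac{\log m}{m}\,2^m. \tag{8}$$
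In particular, the medium indices up to $u$ have total mean $o(V_u)$.

*Visits at medium indices.* Put $Y_{m,k}=\sum_{i\in E_m\cap I_k}g_i$ and $Y_m=\sum_kY_{m,k}$. By Lemma 7(a) and (G), we have $Y_{m,k}\le C\varepsilon2^m$, with $C$ independent of $\varepsilon$. By Lemma 7(b) and (8),
$$\sum_m4^{-m}\int\sum_{k<l}Y_{m,k}Y_{m,l}\ll\sum_m\frac{\log^2m}{m^2}<\infty .$$
So, almost everywhere,
$$Y_m^2\le C\varepsilon2^mY_m+2\sum_{k<l}Y_{m,k}Y_{m,l}=C\varepsilon2^mY_m+o(4^m).$$
It follows that $Y_m\le(C\varepsilon+o(1))2^m$.

Combining the three kinds of indices gives, almost everywhere,
$$\limsup_u V_u^{-1}\Big|\sum_{i\le u}(g_i-w_i)\Big|\le2C\varepsilon.$$
Let $\varepsilon\to0$ along a sequence to obtain (5). ∎

For the rest of this section $T$ is a rotation. For $i\in I_k$ we claim that
$$|\{g_i>0\}|\le2\rho_iq_k+2^i/q_{k+1}\le3v_i/H_i. \tag{9}$$
Indeed, split the integers $n\in[2^i,2^{i+1})$ into residue classes modulo $q_k$. Since $\|q_k\alpha\|\le1/q_{k+1}$, the arcs $B_n-n\alpha$ from one class lie in a single arc of length at most $2\rho_i+2^i/(q_kq_{k+1})$.

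**Sufficiency.** By (J), (9) and the Borel–Cantelli lemma, almost every $x$ has $g_i(x)=0$ for all but finitely many $\varepsilon$-big $i$. Together with (W), this verifies the hypothesis of Proposition 8.

**Necessity of (J).** Assume sBC. By (5), $g_i/V_i\to0$ almost everywhere. Suppose that (J) fails for some $\varepsilon$.

Call $i$ *regular* if $v_{i+1}\ge v_i/2$. The sum of $v_i$ over irregular indices converges geometrically. Also $H_i\ge1$ for all large $\varepsilon$-big $i$. By (G), there is therefore a set $E$ of large, regular, $\varepsilon$-big indices, with at most one in each $I_k$, such that $\sum_{i\in E}v_i/H_i=\infty$.

For $i\in E$ put $\Omega_i=\{g_i\ge H_i/12\}$. Regularity gives $w_i\ge v_i/2$. By (9), the integral of $g_i$ outside $\Omega_i$ is at most $v_i/4$. Lemma 7(a) now gives $|\Omega_i|\gg v_i/H_i$. For distinct $i,j\in E$, Lemma 7(b) gives
$$|\Omega_i\cap\Omega_j|\le\frac{144}{H_iH_j}\int g_ig_j\ll|\Omega_i|\,|\Omega_j| .$$
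By the Kochen–Stone lemma [KS], events with divergent total measure that satisfy such a bound have a limsup set of positive measure. On that set $g_i>\varepsilon V_i/12$ infinitely often, a contradiction.

**Necessity of (W).** We now know (J). So the $\varepsilon$-big indices contribute only finitely many visits almost surely. With $W_u=\sum_{i\le u}w_i$, it follows that
$$W_u^{-1}\sum_{i\le u,\ i\text{ not }\varepsilon\text{-big}}g_i\to1\quad\text{a.e.}$$
Fatou's lemma gives $\sum_{i\le u,\ i\ \varepsilon\text{-big}}w_i=o(W_u)$. Since $v_i\le2w_i$ for large regular $i$, and the irregular $v_i$ are summable, (W) follows. ∎

## 5. Proof of Theorem 1

For $i\in I_k$ we have $H_i=\min(2^{i-\ell_k},\,v_i2^{\ell_{k+1}-i})$. Also $V_i\ge iv_i$. Hence every $\varepsilon$-big $i\in I_k$ with $i\geq1$ satisfies
$$i-\ell_k>\log(\varepsilon V_i),\qquad \ell_{k+1}-i>\log(\varepsilon i). \tag{10}$$

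Every positive non-increasing sequence $(v_i)$ with divergent sum comes from a Khinchin sequence: take $r_n=v_i/n$ for $2^i\le n<2^{i+1}$. By Theorem 2, it suffices to prove the following four statements.

**(A) implies (W) for every Khinchin sequence.** Fix $\eta\in(0,1)$ and put $c=\log(1/(\varepsilon\eta))$. By (10), the $\varepsilon$-big indices in $I_k\cap[\eta\ell_K,\ell_K)$ lie in $[\ell_k,\ \ell_{k+1}-\log\ell_K+c)$. There are at most $(t_k-\log\ell_K)^++c+1$ of them. There are none unless $t_k>\log\ell_K-c$, which holds for $O(\ell_K/\log\ell_K)$ values of $k<K$.

By (A), the number of $\varepsilon$-big indices below $\ell_K$ is therefore at most $(\eta+o(1))\ell_K$. Condition (A) also gives $t_{K-1}=o(\ell_K)$, that is, $\ell_K/\ell_{K-1}\to1$. So the $\varepsilon$-big indices have density zero, and (P) gives (W).

**(B) implies (J) for every Khinchin sequence.** Put $m(j)=\lfloor\log V_{2^j}\rfloor$ and $c=\lceil2\log(1/\varepsilon)\rceil$. Suppose that $2^j\le\ell_k<2^{j+1}$ and that $I_k$ contains an $\varepsilon$-big index. Adding the inequalities (10) gives $t_k>j+m(j)-c$. By (G), the contribution of $I_k$ to (J) is $\ll\varepsilon^{-1}v_{2^j}2^{-m(j)}$. It therefore suffices to prove the convergence of
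$$\sum_{j\geq1:\ m(j)>c}2^{j-m(j)}\,v_{2^j}\,\nu_j(m(j)-c). \tag{11}$$
Since $2^{j-1}v_{2^j}\le V_{2^j}-V_{2^{j-1}}$, for each $m$ we have
$$\sum_{j\geq1:\ m(j)=m}2^{j-m}v_{2^j}\le4 .$$
Let $m_1<m_2<\cdots$ be the values of $m(j)$ that exceed $c$. Among the finitely many $j$ with $m(j)=m_n$, let $j_n$ maximize $\nu_j(m_n-c)$. Then $j_n$ is strictly increasing and $m_n-c\ge n$. Since $\nu_j(m)$ is non-increasing in $m$, the sum (11) is at most $4\sum_n\nu_{j_n}(n)$. This is finite by (B).

**If (A) fails, then (W) fails for some Khinchin sequence.** There is $\delta>0$ such that the sum in (A) is at least $\delta\ell_K$ for infinitely many $K$. Choose such indices $K_s$ so sparsely that $L_s=\ell_{K_s}$ satisfies
$$L_1\ge2,\qquad L_s\ge2L_{s-1},\qquad L_{s-1}=o(L_s),\qquad s=o(\log L_s).$$
Put $L_0=0$, and let $v_i=2^s/L_s$ for $L_{s-1}\le i<L_s$. This sequence is non-increasing and has divergent sum. Moreover $V_i<2^{s+2}$ for $i<L_s$.

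Let $k<K_s$. Every integer $i\ge L_{s-1}$ in $[\ell_k+s,\ \ell_{k+1}-\log L_s]$ has $H_i\ge2^s$, and so is $\frac14$-big. At most $L_s/\log L_s$ values of $k<K_s$ have $t_k>\log L_s$. The total number of such integers $i$ is thus at least
$$\delta L_s-(s+1)\frac{L_s}{\log L_s}-L_{s-1}-1=(\delta-o(1))L_s .$$
Their $v_i$ sum to at least $(\delta-o(1))2^s$, so (W) fails.

**If (B) fails, then (J) fails for some Khinchin sequence.** Suppose that $\sum_m\nu_{j_m}(m)=\infty$. Put $v_i=2^{m-j_m}$, where $m$ is least such that $i<2^{j_m+2}$. This sequence is non-increasing and has divergent sum. For $i<2^{j_m+2}$ we have $v_i\ge2^{m-j_m}$ and $V_i<2^{m+3}$.

For each $k$ counted by $\nu_{j_m}(m)$, take $i=\lfloor\ell_k\rfloor+m$. Then $\ell_{k+1}-i\ge j_m$, so $i\in I_k$. Also $i<2^{j_m+2}$, so $v_i2^{\ell_{k+1}-i}\ge2^m$. Hence
$$H_i=2^{i-\ell_k}\in(2^{m-1},2^m].$$
Thus $i$ is $\frac1{16}$-big and $v_i/H_i\ge2^{-j_m}$. Distinct $k$ give distinct $i$. The series in (J) is therefore at least $\sum_m\nu_{j_m}(m)=\infty$. ∎

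### Examples

1. Let $a_k=O(k\log^ck)$. Since $\ell_k\gg k$, we have $t_k\le\log\ell_k+O(\log\log\ell_k)$. The sum in (A) has at most $\ell_K/\log\ell_K$ nonzero terms, each $O(\log\log\ell_K)$, so (A) holds. Moreover $\nu_j(m)\ll1/j$, and $\nu_j(m)=0$ unless $m\ll\log(j+1)$. So $\sup_j\nu_j(m)$ decays exponentially in $m$, and (B) holds.

2. Let $a_k=\lceil k^\beta\rceil$ with $\beta>1$. Then $\ell_K\sim\beta K\log K$. The sum in (A) is at least $\ell_K-K\log\ell_K\sim(1-1/\beta)\ell_K$, so (A) fails.

3. For the numbers in Example 2, the sequence $r_n=c/n$ is sBC exactly when $\beta\le2$. If $\beta\le2$, then $H_i\le(c\,2^{t_k})^{1/2}=o(\ell_k)$ on $I_k$, so only finitely many indices are $\varepsilon$-big. If $\beta>2$, a proportion $1-2/\beta+o(1)$ of $I_k$ is $\varepsilon$-big, and (W) fails. The failure for $\beta>2$ was observed in [DF].

4. Let $a_k=k^3$ when $k=\lfloor n\log n\log\log n\rfloor$ for some $n\geq4$, and let $a_k=1$ otherwise. Then $\sum_{k\le K}\log a_k=o(K)$, so (A) holds. But $\nu_m(m)\gg1/(m\log m)$ for large $m$, so (B) fails. Conversely, (B) holds and (A) fails if $a_{k+1}=q_k$ along a sufficiently sparse infinite set of $k$ and all other partial quotients equal 1.

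## 6. Proof of Theorem 3

**(a)** The inequalities (10) hold for every scale sequence, and $V_i\to\infty$. So for large $k$ the $\varepsilon$-big indices of $I_k$ lie in the open interval
$$\big(\ell_k+1+\log(1/\varepsilon),\ \ \ell_{k+1}-\log\ell_k+\log(1/\varepsilon)\big).$$
There are at most $(t_k-\log\ell_k)^+$ of them, and each has $v_i/V_i\le1/\ell_k$. Hence $\sum_{i\ \varepsilon\text{-big}}(g_i+w_i)/V_i$ has finite integral and converges almost everywhere. Kronecker's lemma verifies the hypothesis of Proposition 8.

**(b)** We use the following standard result [Ha, Lemma 1.5].

> Let $g_i\ge0$ be random variables with bounded means $w_i\le\varphi_i$, where $\Psi_u=\sum_{i\le u}\varphi_i\to\infty$. Suppose that $\operatorname{Var}(\sum_{i\in E}g_i)\ll\sum_{i\in E}\varphi_i$ for every finite interval $E$ of indices. Then for every $\eta>0$, almost surely, $\sum_{i\le u}(g_i-w_i)=O(\Psi_u^{1/2}(\log\Psi_u)^{3/2+\eta})$.

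Take $\varphi_i=2v_i(1+H_i)$. The variance hypothesis is Lemma 7(c).

On $I_k$ we have $H_i^2\le v_i2^{t_k}$, so (G) gives $\sum_{i\in I_k}(1+H_i)\ll2^{t_k/2}$. The hypothesis of (b) forces $t_{K-1}=O(\log\ell_K)$, and so $\ell_K\sim\ell_{K-1}$. It follows that $\sum_{i\le u}(1+H_i)=O(u)$. By (P), $\Psi_u\asymp V_u$. This proves (1) for $N=2^{u+1}-1$. The general case follows because $R_N$ is monotone and the $w_i$ are bounded.

**(c)** For rotations, apply the ergodic theorem for the Gauss map to the integrable function $\sqrt{a_1+1}$, and use $\ell_K\gg K$.

For IETs, fix an irreducible permutation of at least two letters. Almost every length vector $\lambda$ gives a minimal $T$ [Ke]. We use two further known facts.

* **Suspension** ([Ve]; see also [AGY, §3]). For $\zeta$ in a nonempty open cone, $(\lambda,\zeta)$ defines a translation surface $M$. These pairs are local period coordinates on a component of a stratum, where marked points count as singularities. Up to scale, $T$ is the first return map of the vertical flow to a horizontal segment. Each endpoint of an exchanged interval is joined to a singularity by a vertical segment.
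* **Recurrence** [AGY, Theorem 2.15]. Let $\mathcal F_t=\operatorname{diag}(e^t,e^{-t})$ act on the area-one surfaces of this component, with its invariant Masur–Veech probability measure. For each $\delta>0$ there is a compact set $\mathcal K$ such that the surfaces whose orbit avoids $\mathcal K$ during $[0,t]$ have measure $O(e^{-(1-\delta)t})$.

Take $\delta=1/4$ and rescale $M$ to area one. Let $\operatorname{sys}$ denote the length of the shortest saddle connection, and choose $\sigma>0$ with $\operatorname{sys}\ge2\sigma$ on $\mathcal K$. Put
$$Z=\{i\in\mathbb Z:\operatorname{sys}(\mathcal F_{i\ln2}M)\ge\sigma\}.$$
If $\mathcal F_tM\in\mathcal K$, then $\lfloor t/\ln2\rfloor\in Z$. So for integers $L\geq0$, the event $\operatorname{dist}(0,Z)>L$ has measure $O(2^{-3L/2})$. Hence $2^{\operatorname{dist}(0,Z)}$ is integrable. By the ergodic theorem, for almost every $M$,
$$\sum_{i=0}^u2^{\operatorname{dist}(i,Z)}=O(u). \tag{12}$$
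By Fubini's theorem, almost every $T$ has a suspension $M$ satisfying (12). Fix one.

Both endpoints of a shortest atom of $P_n$ are joined to singularities by vertical segments of length $O(n)$. Together with the atom, these segments form a path between singularities with nonzero horizontal holonomy. Its geodesic representative on $\mathcal F_{i\ln2}M$ therefore contains a saddle connection. Thus
$$\sigma\le C\big(2^ie(n)+2^{-i}n\big)\qquad(i\in Z,\ n\geq1).$$
For a sufficiently large fixed integer $c$, this gives $e(2^{i-c})\gg2^{-i}$ whenever $i\in Z$ and $i>c$. So $1$ and these numbers $2^{i-c}$ form a scale sequence.

A gap of length $t_k$ in $Z$ contributes $\gg2^{t_k/2}$ to (12). Hence $\sum_{k<K}2^{t_k/2}=O(\ell_K)$, as required. ∎

## 7. Proof of Theorem 4

Let $\alpha_1,\dots,\alpha_b$ be the columns of $\Theta$. In this section put
$$\rho_i=r_{2^i},\qquad v_i=2^{ib}\rho_i^d,\qquad V_u=\sum_{i\le u}v_i,\qquad g_i=R_{2^{i+1}-1}-R_{2^i-1}.$$
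We discard finitely many $i$ so that $\rho_i<1/2$. The sequence $v_i$ is non-increasing, $\rho_{i+1}\le2^{-b/d}\rho_i$, and $v_{i+1}\ll\int g_i\ll v_i$.

**Lemma 9.** *For every matrix $\Theta$ and every finite set $E$ of indices,*
$$\operatorname{Var}\Big(\sum_{i\in E}g_i\Big)\ll\sum_{i\in E}v_ih_i .$$

*Proof.* Define
$$G_i(x)=\#\{n\in\{1,\dots,2^{i+1}\}^b:\|x+\Theta n\|<\rho_i\}\ \ge\ g_i(x).$$
Cover the range of $n$ by $O(1)$ cubes of side $2^i$, and cover the ball by $O(1)$ cubes of side $2^{-ib/d}$. The difference of two solutions belonging to the same pair of cubes is counted by $h_i$. Hence $G_i\ll h_i$, and
$$\|g_i\|_2^2\le\|G_i\|_2^2\ll v_ih_i. \tag{13}$$

For $\omega\in\mathbb Z^d$ put $|\omega|_i=\max(\rho_i|\omega|,\ 2^i\|\Theta^{\mathsf T}\omega\|)$. We claim that for $L\ge1$,
$$\sum_{|\omega|_i\ge L}|\hat g_i(\omega)|^2+\sum_{0<|\omega|_i\le1/L}|\hat g_i(\omega)|^2\ll\frac{v_ih_i}{L}. \tag{14}$$

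*High frequencies.* For a coordinate vector $\mathbf e_j$ and $0\le t\le\rho_i/L$, we have
$$\|g_i(\cdot+t\mathbf e_j)-g_i\|_1\ll v_i/L.$$
We also have an approximate invariance, as in [CC]:
$$\|g_i(\cdot+\alpha_j)-g_i\|_1\ll2^{-i}v_i.$$
To see this, shift the index $n$ by one in its $j$th coordinate and compare concentric balls. Only $O(2^{i(b-1)})$ lines of indices in that direction are involved. Along each line, the volume of the ball attached to $n$, taken as zero outside the range of summation, has total variation $O(\rho_i^d)$.

Since $g_i\ll h_i$, Parseval's identity now gives
$$\sum_\omega|\hat g_i(\omega)|^2\,\big(2-2\cos(2\pi\,\omega\cdot y)\big)=\|g_i(\cdot+y)-g_i\|_2^2\ll v_ih_i/L$$
for two families of vectors $y$:

* $y=t\mathbf e_j$, with $t\in[0,\rho_i/L]$;
* $y=t\alpha_j$, with integers $0\le t<\lceil2^i/L\rceil$.

The mean of $2-2\cos(2\pi\,\omega\cdot y)$ over the first family is at least 1 if $\rho_i|\omega_j|\ge L$. Its mean over the second family is at least 1 if $2^i\|\omega\cdot\alpha_j\|\ge L$. Summing over $j$ bounds the first sum in (14).

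*Low frequencies.* By (13) we may assume that $\tau=1/L\le1/100$. Let $Q(t)=\{\omega:|\omega|_i\le t\}$. The coefficient $\hat G_i(\omega)$ is a product of $d$ Fourier coefficients of intervals and $b$ geometric sums. This gives $|\hat G_i|\gg v_i$ on $Q(1/8)$. By (13),
$$\#Q(1/8)\ll h_i/v_i.$$

The function $|\cdot|_i$ is subadditive, and $|n\omega|_i=|n|\,|\omega|_i$ for integers $n$ as long as the right side is at most $1/2$. Suppose that $Q(\tau)$ contains a nonzero element; otherwise there is nothing to prove. Some multiple $\omega_1$ of that element satisfies $2\tau<|\omega_1|_i\le3\tau$. The sets $Q(\tau)+n\omega_1$ with $0\le n\le1/(30\tau)$ are then disjoint and contained in $Q(1/8)$. So $\#Q(\tau)\ll\tau h_i/v_i$. Since $|\hat g_i|\ll v_i$, this completes the proof of (14).

*Conclusion.* For $\omega\ne0$ let $\mu_i(\omega)=\max(|\omega|_i,\,|\omega|_i^{-1})^{1/2}$. Summing (14) over dyadic $L$ gives
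$$\sum_{\omega\ne0}\mu_i(\omega)|\hat g_i(\omega)|^2\ll v_ih_i.$$
For fixed $\omega$, the sequence $|\omega|_i$ is the maximum of two sequences. One decreases at least geometrically, and the other doubles at each step or is zero. So each dyadic interval contains $|\omega|_i$ for $O(1)$ values of $i$, and $\sum_i1/\mu_i(\omega)\ll1$ uniformly in $\omega$. By Cauchy–Schwarz,
$$\sum_{\omega\ne0}\Big|\sum_{i\in E}\hat g_i(\omega)\Big|^2\ll\sum_{i\in E}\sum_{\omega\ne0}\mu_i(\omega)|\hat g_i(\omega)|^2\ll\sum_{i\in E}v_ih_i .$$
The left side is the variance. ∎

Suppose that $\sum_{i\le u}h_i=O(u)$. Since $h_i\ge1$, fact (P) gives $\sum_{i\le u}v_ih_i\asymp V_u$. The lemma quoted in Section 6, with $\varphi_i$ a large constant multiple of $v_ih_i$, now yields (1) as before.

It remains to show that almost every $\Theta$ satisfies this hypothesis. Put
$$D=\operatorname{diag}(2^{b/d}\mathrm{Id}_d,\ 2^{-1}\mathrm{Id}_b),\qquad u_\Theta=\begin{pmatrix}\mathrm{Id}_d&\Theta\\0&\mathrm{Id}_b\end{pmatrix},\qquad F(\Lambda)=\#(\Lambda\cap[-1,1]^{d+b}).$$
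Then $h_i\le F(D^iu_\Theta\mathbb Z^{d+b})$. By Siegel's mean value theorem [Sg], $F$ is integrable on the space of unimodular lattices. The ergodic theorem therefore gives
$$\sum_{i=0}^uF(D^i\gamma\,\mathbb Z^{d+b})=O(u)$$
for almost every $\gamma\in SL_{d+b}(\mathbb R)$.

Outside a null set, $\gamma=pu_\Theta$ with $p$ block lower triangular, and $(p,\Theta)$ are smooth coordinates. For fixed $p$, the matrices $D^ipD^{-i}$ with $i\ge0$ stay in a compact set. Multiplying a lattice by such a matrix changes $F$ by a bounded factor, by the covering argument used for (13). Fubini's theorem now gives $\sum_{i\le u}h_i=O(u)$ for almost every $\Theta$. ∎

## References

[AGY] A. Avila, S. Gouëzel, J.-C. Yoccoz, *Exponential mixing for the Teichmüller flow*, Publ. Math. IHÉS 104 (2006); arXiv:math/0511614.

[Bo] M. Boshernitzan, *Rank two interval exchange transformations*, Ergodic Theory Dynam. Systems 8 (1988).

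[CC] J. Chaika, D. Constantine, *Quantitative shrinking target properties for rotations and interval exchanges*, Israel J. Math. 230 (2019); arXiv:1201.0941.

[DF] D. Dolgopyat, B. Fayad, *Limit theorems for toral translations*, arXiv:2006.11748.

[FK] M. Fuchs, D. H. Kim, *On Kurzweil's 0-1 law in inhomogeneous Diophantine approximation*, Acta Arith. 173 (2016); arXiv:1501.04714.

[Ha] G. Harman, *Metric Number Theory*, Oxford University Press, 1998.

[Ke] M. Keane, *Interval exchange transformations*, Math. Z. 141 (1975).

[Ki] D. H. Kim, *Refined shrinking target property of rotations*, Nonlinearity 27 (2014).

[KN] T. Kim, V. Neckrasov, *Twisted Diophantine approximation I: Asymptotic theory*, arXiv:2609.36411.

[KS] S. Kochen, C. Stone, *A note on the Borel–Cantelli lemma*, Illinois J. Math. 8 (1964).

[Ku] J. Kurzweil, *On the metric theory of inhomogeneous Diophantine approximations*, Studia Math. 15 (1955).

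[Sc] W. M. Schmidt, *Metrical theorems on fractional parts of sequences*, Trans. Amer. Math. Soc. 110 (1964).

[Sg] C. L. Siegel, *A mean value theorem in geometry of numbers*, Ann. of Math. 46 (1945).

[Si] D. Simmons, *An analogue of a theorem of Kurzweil*, Nonlinearity 28 (2015); arXiv:1412.5992.

[Ve] W. A. Veech, *Gauss measures for transformations on the space of interval exchange maps*, Ann. of Math. 115 (1982).
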